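\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,bbm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title[Duality and exact optimality of greedy bases]{Duality and exact optimality in isometric theory of greedy bases}
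\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B03}

\begin{abstract}
We characterize the $1$-greedy bases whose dual basis is $1$-greedy: they are those for which soft thresholding solves the $\ell_1$-constrained approximation problem exactly. Every bidemocratic unconditional basis acquires these properties under a renorming. In particular, a superreflexive space with a greedy basis, such as $L_p$ with the Haar system for $1<p<\infty$, has an equivalent uniformly convex and uniformly smooth norm for which the thresholding, $X$-greedy, dual greedy and Chebyshev greedy algorithms coincide and give a best $m$-term approximation at every step, both in the space and in its dual. We also characterize the bases, conditional or not, for which a renorming makes the $\lambda m$ largest terms of each vector, $\lambda>1$, at least as accurate as any linear combination of $m$ basis vectors.
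\end{abstract}
\maketitle

\section{Introduction}\noindent
Nonlinear approximation from an orthonormal basis involves no constants. Keeping the $m$ largest coefficients gives a best $m$-term approximation, the greedy algorithms designed for general dictionaries all reduce to this rule, and shrinking the coefficients gives the best approximation under an $\ell_1$-constraint. The isometric theory of greedy bases studies the first of these facts in Banach spaces. Our purpose is to show that, after a renorming, all of them can hold at once, in a space and in its dual, and to identify the bases for which this is possible.

We first fix the terminology, for which \cite{AABW} is a general reference. A \emph{basis} of a Banach space $\XX$ over the real or complex field $\FF$ is a sequence $\BB=(\xx_j)_{j=1}^\infty$ with dense linear span that has biorthogonal functionals $\BB^*=(\xx_j^*)_{j=1}^\infty$ and satisfies
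\begin{equation}\label{eq:beta}
\beta:=\sup_j\max\{\norm{\xx_j},\norm{\xx_j^*}\}<\infty .
\end{equation}
We regard $\BB^*$ as a basis of its closed span in $\XX^*$. For $f\in\XX$ and $f^*\in\XX^*$ we write $f(j)=\xx_j^*(f)$ and $f^*(j)=f^*(\xx_j)$. Supports and the symbols $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ refer to these coefficients. The coefficients of $f\in\XX$ tend to zero, so the set
\[
E_f=\{j\colon \abs{f(j)}=\norm{f}_\infty\}
\]
is finite and nonempty when $\norm{f}_\infty>0$. A \emph{sign} is a scalar of modulus one, and $\sgn(0)=1$. For a finite set $A\subset\NN$ and signs $\varepsilon=(\varepsilon_j)$ we put
\[
S_A(f)=\sum_{j\in A}f(j)\,\xx_j,\qquad \Ind_{\varepsilon,A}=\sum_{j\in A}\varepsilon_j\,\xx_j,\qquad \Ind_A=\sum_{j\in A}\xx_j,
\]
and we define $\Ind^*_{\varepsilon,A}$ from $\BB^*$ in the same way. A functional $f^*$ \emph{norms} $f$ if $\norm{f^*}=1$ and $f^*(f)=\norm f$.

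A finite set $G$ is a \emph{greedy set} of $f$ if $\abs{f(i)}\ge\abs{f(j)}$ for all $i\in G$ and $j\notin G$. The \emph{thresholding greedy algorithm} approximates $f$ by the sums $S_G(f)$ over such sets. Its benchmark is
\[
\sigma_m(f)=\inf\Big\{\Big\lVert f-\sum_{j\in A}a_j\,\xx_j\Big\rVert\colon \abs A\le m,\ a_j\in\FF\Big\}.
\]
Following \cite{KT}, $\BB$ is \emph{$C$-greedy} if $\norm{f-S_G(f)}\le C\sigma_{\abs G}(f)$ for every $f$ and every greedy set $G$ of $f$. It is \emph{quasi-greedy} if $\norm{f-S_G(f)}\le K\norm f$ for all such $f$ and $G$ and some constant $K$. Quasi-greedy bases are total, that is, a vector whose coefficients vanish is zero \cite[Corollary 4.5]{AABW}. Set
\[
\varphi(n)=\sup_{\abs A\le n,\,\varepsilon}\norm{\Ind_{\varepsilon,A}},\qquad
\varphi^*(n)=\sup_{\abs A\le n,\,\varepsilon}\norm{\Ind^*_{\varepsilon,A}} .
\]
The basis is \emph{democratic} if $\norm{\Ind_A}\le C\norm{\Ind_B}$ whenever $\abs A=\abs B$, and \emph{bidemocratic} if
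\[
\Delta:=\sup_n \frac{\varphi(n)\varphi^*(n)}{n}<\infty .
\]
Greedy bases are the democratic unconditional ones \cite{KT}. Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} proved that the dual of a greedy basis is greedy precisely when the basis is bidemocratic.

The isometric theory rests on two notions. The basis is \emph{$1$-suppression unconditional} if $\norm{S_A}\le1$ for all finite $A$. It has \emph{Property (A)} if, whenever $\norm f_\infty\le1$ and $A\cap\supp(f)=\emptyset$, the number $\norm{f+\Ind_{\varepsilon,A}}$ depends only on $f$ and $\abs A$. By convexity, this number is then nondecreasing in $\abs A$.

\begin{theorem}[{\cite[Theorem 3.4]{AW}}]\label{thm:AW}
A basis is $1$-greedy if and only if it has Property (A) and is $1$-suppression unconditional.
\end{theorem}

Property (A) alone characterizes $1$-almost greedy bases \cite{AA}. Albiac, Ansorena, Blasco, Chu and Oikhberg \cite{AABCO} showed that it does not imply $1$-suppression unconditionality, and conditional examples were found later in \cite{AABB1}. As for renormings, bidemocratic greedy bases were made $(1+\epsilon)$-greedy in \cite{DKOSZ}. Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB2} reached the constant $1$ for a class of bases that includes the Haar system of $L_p$, $1<p<\infty$. The most general result we know of is due to Marcos and Ansorena.

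\begin{theorem}[\cite{MA}]\label{thm:MA}
A bidemocratic quasi-greedy basis has Property (A) under some equivalent norm. If the basis is also unconditional, it is $1$-greedy under some equivalent norm.
\end{theorem}

Duality is less well understood. By \cite[Proposition 4.2]{AABCO}, Property (A) does not dualize in finite dimensions, and the infinite-dimensional case was left open there. In view of the duality theorem of \cite{DKKT}, we ask the following.

\begin{question}\label{Q1}
When is the dual of a $1$-greedy basis $1$-greedy? If a basis and its dual are greedy, is there one renorming that makes both of them $1$-greedy?
\end{question}

A second question concerns the other standard greedy algorithms (see \cite[Chapter 6]{Tem}). Suppose that $\XX$ is smooth and strictly convex and that the vectors $\xx_j$ have the same norm. Each of the following algorithms starts with the residual $r=f$ and updates it as long as $r\ne0$.
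\begin{itemize}[leftmargin=*]
\item The \emph{$X$-greedy algorithm} replaces $r$ with $r-a\xx_j$, where the pair $(j,a)$ minimizes $\norm{r-a\xx_j}$.
\item The \emph{dual greedy algorithm} chooses $j$ to maximize $\abs{r^*(j)}$, where $r^*$ norms $r$, and then minimizes $\norm{r-a\xx_j}$ over $a$.
\item The \emph{Chebyshev greedy algorithm} chooses $j$ in the same way, and subtracts from $f$ its best approximation from the span of all the vectors chosen so far.
\end{itemize}
Unlike thresholding, these algorithms change when the norm does.

\begin{question}\label{Q2}
Can a superreflexive space with a greedy basis be renormed so that all these algorithms give best $m$-term approximations?
\end{question}

Both answers come from \emph{soft thresholding}, which is defined by
\[
R_s(f)=\sum_j \sgn(f(j))\,(\abs{f(j)}-s)_+\,\xx_j,\qquad s>0 .
\]
We say that $\BB$ has \emph{Property (S)} if
\begin{equation}\label{eq:S}
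\norm{f-R_s(f)}\le\norm{f-g}
\end{equation}
for all $f\in\XX$, $s>0$, and $g$ in the span of $\BB$ with $\norm g_1\le\norm{R_s(f)}_1$. For orthonormal bases this is the familiar variational description of wavelet shrinkage (see \cite{CDLL}).

\begin{theorem}\label{thm:dual}
Let $\BB$ be a $1$-greedy basis. Then $\BB^*$ is $1$-greedy if and only if $\BB$ has Property (S). In this case $\BB^*$ has Property (S) as well.
\end{theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
For a basis $\BB$ of a Banach space $\XX$ the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\BB$ is unconditional and bidemocratic.
\item For some equivalent norm, $\BB$ and $\BB^*$ are both $1$-greedy.
\item For some equivalent norm, $\BB$ is $1$-greedy and has Property (S).
\end{enumerate}
If $\XX$ is superreflexive and $\BB$ is greedy, these conditions hold, and the norm can be chosen uniformly convex and uniformly smooth. For such a norm, $m$ steps of the $X$-greedy, dual greedy or Chebyshev greedy algorithm produce $S_G(f)$ for a greedy set $G$ of cardinality $m$, hence a best $m$-term approximation. The same is true of $\BB^*$ in $\XX^*$.
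\end{theorem}

This applies to the normalized Haar system of $L_p$, $1<p<\infty$. In that case the moduli of convexity and smoothness can be given power types arbitrarily close to those of $L_p$.

A conditional basis cannot be greedy. However, a democratic quasi-greedy basis satisfies $\norm{f-S_G(f)}\le C_\lambda\sigma_m(f)$ for greedy sets with $\abs G\ge\lambda m$, where $\lambda>1$ is arbitrary \cite{DKKT}. Our last theorem tells when a renorming can remove the constant. Berasategui and Chu \cite{BC} have recently studied enlarged greedy sums with constant one, for a fixed norm and with coordinate projections as the only competitors.

\begin{theorem}\label{thm:cond}
For a basis $\BB$ of a Banach space $\XX$ the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\BB$ is quasi-greedy and bidemocratic.
\item For some equivalent norm, $\BB$ has Property (S).
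\item For every $\lambda>1$ there is an equivalent norm for which
\begin{equation}\label{eq:enl}
\norm{f-S_G(f)}\le\sigma_m(f)
\end{equation}
whenever $m\in\NN$ and $G$ is a greedy set of $f\in\XX$ with $\abs G\ge\lambda m$.
\item There is such a norm for some $\lambda>1$.
\end{enumerate}
\end{theorem}

In Section~\ref{s:dual} we describe Property (S) by means of norming functionals and prove Theorem~\ref{thm:dual}. Section~\ref{s:build} contains the basic renorming, which is a variant of the construction behind Theorem~\ref{thm:MA}. In Section~\ref{s:alg} we use duality and convexification to improve its geometry, and we prove the Main Theorem. Section~\ref{s:cond} is devoted to Theorem~\ref{thm:cond}.

\section{Soft thresholding and the dual of a $1$-greedy basis}\label{s:dual}\noindent
Let $\norm f_\infty>0$. We say that $f^*\in\XX^*$ \emph{peaks with} $f$ if
\[
f^*(j)\sgn(f(j))=\norm{f^*}_\infty,\qquad j\in E_f .
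\]
Writing $h=f-R_s(f)$ and $u=R_s(f)$, we see that Property (S) is equivalent to the inequality
\begin{equation}\label{eq:transfer}
\norm h\le\norm{h+u-g}.
\end{equation}
Here $\norm h_\infty>0$, $u$ is a nonnegative combination of the vectors $\sgn(h(j))\xx_j$, $j\in E_h$, and $g$ is a finite linear combination of $\BB$ with $\norm g_1\le\norm u_1$.

\begin{lemma}\label{lem:peak}
The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\BB$ has Property (S).
\item Each $h$ with $\norm h_\infty>0$ is normed by a functional that peaks with $h$.
\item For each such $h$, $\norm h$ is the supremum of $\Re h^*(h)$ over the functionals $h^*$ of norm at most one that peak with $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Let $u=\Ind_{\varepsilon,E_h}$, where $\varepsilon_j=\sgn(h(j))$, and let $\mathcal K$ be the set of all $g$ in the span of $\BB$ with $\norm g_1\le\abs{E_h}$. By \eqref{eq:transfer}, the convex set $h+u-\mathcal K$ misses the open ball of radius $\norm h$ about the origin. So there is $h^*$ of norm one with
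\[
\Re h^*(h+u-g)\ge\norm h,\qquad g\in\mathcal K .
\]
The choice $g=u$ shows that $h^*$ norms $h$. Taking the supremum over $g$ then gives $\Re h^*(u)\ge\abs{E_h}\norm{h^*}_\infty$, and (ii) follows.

Clearly (ii) implies (iii). Finally, let $h$, $u$ and $g$ be as in \eqref{eq:transfer}. If $\norm{h^*}\le1$ and $h^*$ peaks with $h$, then
\[
\norm{h+u-g}\ge\Re h^*(h)+\norm{h^*}_\infty(\norm u_1-\norm g_1)\ge\Re h^*(h).
\]
Thus (iii) implies (i).
\end{proof}

If $\BB$ is unconditional, it is enough to verify (ii) for finitely supported $h$. Indeed, the last argument gives \eqref{eq:transfer} for those vectors, and we can pass to the limit along partial sums. In the same way, Property (A) need only be verified on finitely supported vectors.

\begin{lemma}\label{lem:flatten}
Suppose that $\BB$ has Property (S), that $\norm f_\infty>0$, and that $f^*$ norms $f$. If $\abs{f^*(j)}=\norm{f^*}_\infty$ for some $j\notin E_f$, then there is $h\in\XX$ with
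\[
f^*(h)=\norm h=\norm f,\qquad \norm h_\infty<\norm f_\infty,\qquad \supp(h)\subset\supp(f)\cup\{j\}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_i=\sgn(f(i))$, and put
\[
u=\delta\Ind_{\varepsilon,E_f},\qquad g=\delta\abs{E_f}\,\overline{\sgn(f^*(j))}\,\xx_j,\qquad h=f-u+g .
\]
For small $\delta>0$ we have $E_h=E_f$ and $\norm h_\infty=\norm f_\infty-\delta$, and $h$ has the same signs as $f$ on $E_f$. By \eqref{eq:transfer}, $\norm h\le\norm f$. Also $f^*(g)\ge\abs{f^*(u)}$, so $\Re f^*(h)\ge\norm f$.
\end{proof}

The next two propositions make up Theorem~\ref{thm:dual}. In both we use that if $\BB$ is $1$-suppression unconditional then so is $\BB^*$, and the spans of $(\xx_j)_{j\in J}$ and $(\xx^*_j)_{j\in J}$ are isometrically dual for each finite set $J$.

\begin{proposition}\label{prop:StoA}
If $\BB$ is $1$-greedy and has Property (S), the same holds for $\BB^*$.
\end{proposition}

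\begin{proof}
Let $f^*\ne0$ belong to the span of $\BB^*$. The unit vectors $f$ with $\supp(f)\subset\supp(f^*)$ and $f^*(f)=\norm{f^*}$ form a nonempty compact set. Choose one for which $\norm f_\infty$ is least. By Lemma~\ref{lem:flatten}, $E_{f^*}\subset E_f$. If $j\in E_f$, multiplying $f(j)$ by a sign does not change $\norm f$, whence $f^*(j)f(j)\ge0$. So $f$, viewed as a functional on the closed span of $\BB^*$, norms $f^*$ and peaks with it. Thus $\BB^*$ has Property (S).

Now suppose that $f^*=g^*+\Ind^*_{\varepsilon,A}$, where $\norm{g^*}_\infty\le1$ and $A$ is nonempty and disjoint from $\supp(g^*)$. Let $B$ be disjoint from $\supp(g^*)$ with $\abs B=\abs A$, and let $\delta$ be a family of signs. With $f$ as above, put
\[
h=f-S_A(f)+\norm f_\infty\Ind_{\overline\delta,B}.
\]
Since $A\subset E_{f^*}\subset E_f$, Property (A) gives $\norm h=1$. Therefore
\[
\norm{g^*+\Ind^*_{\delta,B}}\ge(g^*+\Ind^*_{\delta,B})(h)=f^*(f)=\norm{g^*+\Ind^*_{\varepsilon,A}} .
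\]
By symmetry, equality holds. Theorem~\ref{thm:AW} now shows that $\BB^*$ is $1$-greedy.
\end{proof}

The converse is more delicate, because we assume no smoothness and a vector may have many largest coefficients. We first make the positions of these coefficients homogeneous, using the spreading model construction of Brunel and Sucheston \cite{BS}.

\begin{proposition}\label{prop:AtoS}
If $\BB$ and $\BB^*$ are $1$-greedy, then $\BB$ has Property (S).
\end{proposition}

\begin{proof}
Let $f$ be finitely supported with $\norm f_\infty=1$. Put $\nu=\norm f$, $n=\abs{E_f}$, $I=\supp(f)\setminus E_f$, and $a=(f(j))_{j\in I}$. Fix a free ultrafilter $\mathcal U$ on $\NN$. For $c\in\FF^I$ and a finite list $v=(v_1,\dots,v_N)$ of scalars, define
\[
\norm{(c;v)}=\lim_{k_1,\mathcal U}\cdots\lim_{k_N,\mathcal U}\Big\lVert\sum_{j\in I}c_j\,\xx_j+\sum_{l=1}^N v_l\,\xx_{k_l}\Big\rVert .
\]
Define $\norm{(c;v)}_*$ in the same way from $\BB^*$. The norms on $\FF^I\times\FF^N$ lying between $\beta^{-1}\norm\cdot_\infty$ and $\beta\norm\cdot_1$ form a compact set under pointwise convergence, and passing to the dual norm is continuous on this set. So the two limit norms are dual to each other under the bilinear pairing. Both are $1$-suppression unconditional, and neither changes when zeros are inserted in the list or deleted from it. Hence Property (A) gives the following rule for both norms.
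\begin{enumerate}[label=(M),leftmargin=*]
\item An entry of $(c;v)$ of maximal modulus can be multiplied by a sign, or moved to any place in the list, without changing the norm. An entry moved from $c$ leaves a zero behind.
\end{enumerate}

Write $1_n$ for the list of $n$ ones, so that $\norm{(a;1_n)}=\nu$. The functionals that norm $(a;1_n)$ form a compact convex set. Let $(b;p)$ be its unique element of least Euclidean norm, and let $t=\norm{(b;p)}_\infty$. Applying (M) to $(a;1_n)$ shows that $p_l\ge0$ for all $l$.

Suppose first that $p_l=t$ for some $l$. Moving this entry to any other place in $p$ gives a norming functional with the same Euclidean norm. By uniqueness, $p=t1_n$. Since $\BB^*$ has Property (A), the functional
\[
f^*=\sum_{j\in I}b_j\,\xx_j^*+t\sum_{j\in E_f}\overline{\sgn(f(j))}\,\xx_j^*
\]
has norm $\norm{(b;t1_n)}_*=1$. It norms $f$ and peaks with $f$, as Lemma~\ref{lem:peak} requires.

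It remains to rule out that $p_l<t$ for all $l$. In that case the set $J=\{j\in I\colon\abs{b_j}=t\}$ is nonempty. Put
\[
q=\abs J,\qquad \alpha=\frac1t\sum_{j\in J}\Re(b_ja_j)<q,\qquad z^*=(b\chi_{I\setminus J};p,t1_q).
\]
Let $W$ be the real vector space of all $w^*=(b';p',\tau1_q)$, where $b'$ vanishes on $J$, $p'\in\FF^n$ and $\tau\in\RR$. Define
\[
\Lambda(w^*)=\Re\big\langle(b'+\tfrac\tau t\,b\chi_J;p'),(a;1_n)\big\rangle=\Re\big\langle(b';p'),(a;1_n)\big\rangle+\tau\alpha .
\]
If $w^*$ is near $z^*$, then $\tau>\norm{(b';p')}_\infty$, and (M) gives
\[
\norm{w^*}_*=\norm{(b'+\tfrac\tau t\,b\chi_J;p')}_* .
\]
Hence $\norm{z^*}_*=1$, and the convex function $\nu\norm\cdot_*-\Lambda$ has a local minimum, equal to zero, at $z^*$. It is therefore nonnegative on $W$. We extend $\Lambda$ by the Hahn--Banach theorem and suppress the coordinates in $J$ of the resulting vector. This gives $v\in\FF^q$ such that
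\begin{equation}\label{eq:v}
\norm{(a\chi_{I\setminus J};1_n,v)}\le\nu,\qquad \Re\sum_{l=1}^qv_l=\alpha .
\end{equation}
The set of such $v$ is compact and convex. Choose its element of least Euclidean norm, and put $z=(a\chi_{I\setminus J};1_n,v)$. Note that $\Re\langle z^*,z\rangle=\nu$.

We claim that $\norm v_\infty<1$. Otherwise some $v_l$ is an entry of $z$ of maximal modulus. Multiplying it by a sign does not change $\norm z$, and so cannot increase $\Re\langle z^*,z\rangle$. Thus $v_l\ge1$. Moving it within $v$ preserves \eqref{eq:v} and the Euclidean norm, so all the entries of $v$ equal $v_l$. This gives $\alpha\ge q$, which is false.

By the claim and (M), we may interchange $v_1$ with the last entry of $1_n$ without changing the norm. The vector $z'$ so obtained satisfies
\[
\nu\ge\Re\langle z^*,z'\rangle=\nu+(t-p_n)(1-\Re v_1)>\nu ,
\]
a contradiction.
\end{proof}

\begin{example}
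Property (S) is not automatic. Renorm $c_0$ by
\[
\norm f=\sup\{2\abs{f(k)}+\abs{f(i)}\colon i\ne k,\ i\ne1\}.
\]
Let $\norm f_\infty\le1$ and $A\cap\supp(f)=\emptyset$. If $\abs A\ge2$, then $\norm{f+\Ind_{\varepsilon,A}}=3$. If $\abs A=1$, then
\[
\norm{f+\Ind_{\varepsilon,A}}=\max\Big\{2+\sup_{i\ne1}\abs{f(i)},\ 1+2\norm f_\infty\Big\}.
\]
So the unit vector basis $(\ee_j)$ is $1$-greedy. The only functional that norms $\frac34\ee_1+\ee_2$ is $2\ee_1^*+\ee_2^*$, and it does not peak with this vector. By Lemma~\ref{lem:peak} and Theorem~\ref{thm:dual}, the dual basis is not $1$-greedy.
\end{example}

We close the section with the isomorphic consequences of Property (S).

\begin{proposition}\label{prop:Sbidem}
A basis with Property (S) is bidemocratic and quasi-greedy.
\end{proposition}

\begin{proof}
Let $f\in\XX$ and $\abs A=n$, and suppose that $s:=\frac1{2n}\sum_{j\in A}\abs{f(j)}>0$. Then $\norm{R_s(f)}_1\ge ns$. Let $B$ be a set of at most $n$ indices on which $\abs{f(j)}\le s/2$. We apply \eqref{eq:transfer} with
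\[
u=R_s(f),\qquad g=\pm\tfrac s2\Ind_{\delta,B},\qquad h=f-u+g .
\]
This gives $\norm{f-u\pm\frac s2\Ind_{\delta,B}}\le\norm f$, and so
\begin{equation}\label{eq:far}
\norm{\Ind_{\delta,B}}\sum_{j\in A}\abs{f(j)}\le4n\norm f .
\end{equation}
In particular, $\norm{\Ind_{\delta,B}}\le4\norm{\Ind_{B'}}$ whenever $B$ and $B'$ are disjoint and $\abs B\le\abs{B'}=n$. Given any $B$ with $\abs B\le n$, we can choose such a set $B'$ on which $\abs{f(j)}\le s/2$. Applying \eqref{eq:far} to $B'$ gives $\Delta\le16$.

Let $G\subset\supp(f)$ be a nonempty greedy set, $s=\min_{j\in G}\abs{f(j)}$, and $\varepsilon_j=\sgn(f(j))$. Then
\[
f-S_G(f)=f-R_s(f)-s\Ind_{\varepsilon,G}.
\]
We have $\norm{f-R_s(f)}\le\norm f$ by \eqref{eq:S}, and $s\norm{\Ind_{\varepsilon,G}}\le\Delta\norm f$. So $\BB$ is quasi-greedy.
\end{proof}

\section{Building norms with Properties (A) and (S)}\label{s:build}\noindent
Throughout this section $\BB$ is quasi-greedy with constant $K$ and bidemocratic. If $\inf_n\varphi(n)/n>0$, then $\varphi^*$ is bounded and $\BB$ is equivalent to the unit vector basis of $\ell_1$. The $\ell_1$-norm makes $\BB$ and $\BB^*$ $1$-greedy and satisfies \eqref{eq:S} and \eqref{eq:enl}, so nothing needs to be built. We therefore assume that $\inf_n\varphi(n)/n=0$. Since
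\begin{equation}\label{eq:mass}
\sum_{j\in A}\abs{f^*(j)}\le\varphi(\abs A)\norm{f^*},
\end{equation}
the coefficients of every $f^*\in\XX^*$ then tend to zero.

Fix $L\in\NN$. Let $\Omega_L$ be the set of quadruples $\omega=(f^*,t,B,D)$, where $\norm{f^*}\le1$, $t>0$, and $B$ and $D$ are nonempty finite subsets of $\NN$, such that
\[
t\abs B\le\sum_{j\in D}\abs{f^*(j)},\qquad \sup_{j\notin D}\abs{f^*(j)}\le t,\qquad \kappa(\omega):=L\abs B-\abs D\ge0 .
\]
These conditions involve $B$ only through its cardinality. Define
\[
\Phi(\omega;f)=t\sum_{j\in B}\abs{f(j)}+\abs{f^*(f-S_{B\cup D}(f))},\qquad
\norm f_L=\sup_{\omega\in\Omega_L}\Phi(\omega;f).
\]

The use of a functional together with two finite sets comes from \cite{MA}. So does the proof of Property (A) by enlarging one of the sets until it contains the largest coefficients, a device already present in \cite[Lemma 2.3]{AABCO}. We need two further conclusions from it: the bound on $f^*$ outside $D$ will give Property (S), and the growth of $\kappa$ will give \eqref{eq:enl}.

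\begin{lemma}\label{lem:equiv}
$\norm f\le\norm f_L\le(K+(3L+1)\Delta)\norm f$ for all $f\in\XX$.
\end{lemma}

\begin{proof}
Let $f^*$ norm $f$, and choose $j$ with $\abs{f^*(j)}=\norm{f^*}_\infty$. The quadruple $(f^*,\abs{f^*(j)},\{j\},\{j\})$ gives the lower estimate.

Let $\omega=(f^*,t,B,D)\in\Omega_L$, $n=\abs B$, and $\norm f\le1$. By \eqref{eq:mass}, $tn\le\varphi(Ln)\le L\varphi(n)$. So $t\sum_{j\in A}\abs{f(j)}\le L\Delta$ whenever $\abs A\le n$. Put $E=B\cup D$, and let $G$ be a greedy set of $f$ with $\abs G=n$. Then
\[
f-S_E(f)=(f-S_G(f))+S_{G\setminus E}(f)-S_{E\setminus G}(f).
\]
The first term has norm at most $K$. Since $\abs{f^*(j)}\le t$ outside $D$, we have $\abs{f^*(S_{G\setminus E}(f))}\le L\Delta$. Outside $G$ the coefficients of $f$ have modulus at most $\varphi^*(n)/n$. So the last term has norm at most $\varphi((L+1)n)\varphi^*(n)/n\le(L+1)\Delta$.
\end{proof}

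\begin{lemma}\label{lem:enlarge}
Let $\omega=(f^*,t,B,D)\in\Omega_L$, $\norm f_\infty=1$, and $i\in E_f$. Put $g=f-f(i)\xx_i$. There is $\omega'=(f^*,t',B',D')\in\Omega_L$ such that
\[
B\cup\{i\}\subset B',\qquad \kappa(\omega')\ge\kappa(\omega)+L-1,\qquad \Phi(\omega';f)\ge\Phi(\omega;g).
\]
If $i\notin B$, we also have $\Phi(\omega';f)\ge\Phi(\omega;f)$.
\end{lemma}

\begin{proof}
If $i\in B$, replace $i$ in $B$ with any index $j\notin B$. Since $g(i)=0$, the first term of $\Phi(\omega;g)$ increases by $t\abs{g(j)}$ and the second decreases by at most this amount. So we may assume that $i\notin B$.

Put $n=\abs B$ and $c=\Phi(\omega;\xx_i)$. Thus $c=\abs{f^*(i)}\le t$ if $i\notin D$, and $c=0$ otherwise. By the intermediate value theorem there is $t'\in(0,t]$ with
\begin{equation}\label{eq:level}
t'=c+n(t-t')+\sum_{j\notin D\cup\{i\}}(\abs{f^*(j)}-t')_+ .
\end{equation}
Indeed, the right-hand side is continuous in $t'$, equals $c$ at $t'=t$, and exceeds $t'$ near zero. The set $C=\{j\notin D\cup\{i\}\colon\abs{f^*(j)}>t'\}$ is finite. Let $D'=D\cup C\cup\{i\}$, and choose $B'\supset B\cup C\cup\{i\}$ with $\abs{B'}=n+\abs C+1$. By \eqref{eq:level},
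\[
t'\abs{B'}=nt+c+\sum_{j\in C}\abs{f^*(j)}\le\sum_{j\in D'}\abs{f^*(j)} .
\]
Moreover, $\abs{f^*(j)}\le t'$ outside $D'$, and $\kappa(\omega')\ge\kappa(\omega)+(L-1)(\abs C+1)$. So $\omega'\in\Omega_L$.

Let $P=B'\setminus(B\cup D\cup\{i\})$. Then $g-S_{B\cup D}(g)=f-S_{B'\cup D'}(f)+S_P(f)$. Using \eqref{eq:level} again, we obtain
\begin{align*}
\Phi(\omega';f)-\Phi(\omega;g)
&\ge t'-(t-t')\sum_{j\in B}\abs{f(j)}-\sum_{j\in P}(\abs{f^*(j)}-t')\abs{f(j)}\\
&\ge t'-n(t-t')-\sum_{j\notin D\cup\{i\}}(\abs{f^*(j)}-t')_+=c .
\end{align*}
Since $\Phi(\omega;f)\le\Phi(\omega;g)+c$, both inequalities follow.
\end{proof}

A \emph{lattice norm} is a norm that depends only on the moduli of the coefficients.

\begin{proposition}\label{prop:norm}
The basis $\BB$ has Properties (A) and (S) relative to $\norm\cdot_L$. If $\BB$ is unconditional and $\norm\cdot$ is a lattice norm, then $\norm\cdot_L$ is a lattice norm.
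\end{proposition}

\begin{proof}
Let $\norm h_\infty=1$. By repeated use of Lemma~\ref{lem:enlarge},
\begin{equation}\label{eq:restrict}
\norm h_L=\sup\{\Phi(\omega;h)\colon \omega=(f^*,t,B,D)\in\Omega_L,\ E_h\subset B\}.
\end{equation}
For such an $\omega$, choose a sign $\theta$ so that the functional
\[
h^*(g)=t\sum_{j\in B}\overline{\sgn(h(j))}\,g(j)+\theta f^*(g-S_{B\cup D}(g))
\]
satisfies $h^*(h)=\Phi(\omega;h)$. Then $\abs{h^*(g)}\le\norm g_L$ for all $g$, $\norm{h^*}_\infty=t$, and $h^*$ peaks with $h$. Lemma~\ref{lem:peak} gives Property (S).

Let $\norm f_\infty\le1$, and let $A$ and $A'$ be nonempty sets of equal cardinality, both disjoint from $\supp(f)$. If $A\subset B$, choose $B'\supset A'$ with $\abs{B'}=\abs B$ and $B'\cap\supp(f)=B\cap\supp(f)$. Then
\[
\Phi((f^*,t,B',D);f+\Ind_{\delta,A'})=\Phi((f^*,t,B,D);f+\Ind_{\varepsilon,A})
\]
for all signs $\varepsilon$ and $\delta$. Property (A) follows from \eqref{eq:restrict} and symmetry.

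For the last assertion, note that $\Omega_L$ is then invariant under changes of sign of the coefficients of $f^*$.
\end{proof}

\section{Greedy algorithms in superreflexive spaces}\label{s:alg}\noindent
Let $\mathcal C$ be the class of lattice norms on $c_{00}$ for which the unit vector system is a basis of the completion with Properties (A) and (S). By Section~\ref{s:build}, every bidemocratic lattice norm is equivalent to a member of $\mathcal C$. For a lattice norm $N$ on $c_{00}$, let $N^*$ be the dual norm on $c_{00}$, and let $N^{(p)}(f)=N(\abs f^p)^{1/p}$ be its $p$-convexification.

\begin{lemma}\label{lem:closed}
If $N\in\mathcal C$ and $1<p<\infty$, then $N^*\in\mathcal C$ and $N^{(p)}\in\mathcal C$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:StoA}. It is clear that $N^{(p)}$ inherits Property (A). Let $f\ge0$ with $N(f^p)=1$, and let $f^*$ norm $f^p$ and peak with it. Replacing $f^*$ with $\abs{f^*}$, we may assume that $f^*\ge0$. Put $g^*(j)=f^*(j)f(j)^{p-1}$. Then $g^*$ peaks with $f$ and $g^*(f)=1$. By H\"older's inequality,
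\[
\abs{g^*(g)}\le f^*(f^p)^{1-1/p}f^*(\abs g^p)^{1/p}\le N^{(p)}(g),\qquad g\in c_{00}.
\]
So $g^*$ norms $f$. Changing signs gives the same for every $f\in c_{00}\setminus\{0\}$, and Lemma~\ref{lem:peak} applies.
\end{proof}

We use two standard facts from \cite[Section 1.d]{LT}. First, $r$-convexity and $r'$-concavity are dual properties with the same constants, where $r'$ is the conjugate exponent. Second, if $N$ is $r$-convex, then its $r$-concavification $f\mapsto N(\abs f^{1/r})^r$ is equivalent to a lattice norm.

We also use that a democratic lattice norm that is $r$-convex for some $r>1$ is bidemocratic (cf.\ \cite{DKKT}). Indeed, $\varphi(n)\le C(n/k)^{1/r}\varphi(k)$ for $k\le n$, and the $k$th largest coefficient of a unit vector has modulus at most $C/\varphi(k)$. Hence
\[
\varphi^*(n)\le \sum_{k=1}^n\frac C{\varphi(k)}\le C'\frac n{\varphi(n)} .
\]

\begin{proposition}\label{prop:uc}
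Let $\BB$ be a greedy basis of $\XX$ whose lattice structure is $p_0$-convex and $q_0$-concave, where $1<p_0\le2\le q_0<\infty$. Let $1<p<p_0$ and $q_0<q<\infty$. Then $\XX$ has an equivalent norm in $\mathcal C$ with modulus of convexity of power type $q$ and modulus of smoothness of power type $p$.
\end{proposition}

\begin{proof}
Identify the span of $\BB$ with $c_{00}$. Let $N_1$ be a lattice norm equivalent to the $p$-concavification of $\XX$. It is democratic and $(p_0/p)$-convex, hence bidemocratic. It is also $(q_0/p)$-concave. So $N_1^*$ is democratic and $(q_0/p)'$-convex.

Put $r=(q/p)'$, so that $1<r<(q_0/p)'$. By the same reasoning, the $r$-concavification of $N_1^*$ is equivalent to a bidemocratic lattice norm, and therefore to some $N_2\in\mathcal C$. We now undo these operations and set
\[
N=\big((N_2^{(r)})^*\big)^{(p)} .
\]
This norm is equivalent to that of $\XX$, and it belongs to $\mathcal C$ by Lemma~\ref{lem:closed}. It is $p$-convex and $q$-concave with constants one.

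We finish as in \cite[Theorem 1.f.1]{LT}. Real and complex scalars satisfy the two-point inequality
\[
\big(\abs u^2+(p-1)\abs v^2\big)^{1/2}\le\Big(\frac{\abs{u+v}^p+\abs{u-v}^p}2\Big)^{1/p}.
\]
Applying it coordinatewise, and using $q\ge2$, gives
\[
\big(N(f)^q+(p-1)^{q/2}N(g)^q\big)^{1/q}\le\Big(\frac{N(f+g)^p+N(f-g)^p}2\Big)^{1/p}.
\]
So $N$ is uniformly convex of power type $q$. Likewise $N^*$ is uniformly convex of power type $p'$, and thus $N$ is uniformly smooth of power type $p$.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $\BB$ be a $1$-greedy basis with Property (S) of a smooth and strictly convex space. At each step of the $X$-greedy, dual greedy or Chebyshev greedy algorithm, the indices that can be selected for a residual $r\ne0$ are exactly those in $E_r$. If $j$ is selected, the next residual is $r-r(j)\xx_j$.
\end{proposition}

\begin{proof}
By $1$-suppression unconditionality and strict convexity, $S_A(f)$ is the unique best approximation to $f$ from the span of $(\xx_j)_{j\in A}$. This gives the second assertion for all three algorithms.

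By smoothness and Lemma~\ref{lem:peak}, the functional $r^*$ that norms $r$ peaks with $r$. By strict convexity and Lemma~\ref{lem:flatten}, $\abs{r^*(j)}<\norm{r^*}_\infty$ for $j\notin E_r$. This settles the dual and Chebyshev algorithms.

For the $X$-greedy algorithm, let $i\in E_r$, $j\ne i$, and $w=r-S_{\{i,j\}}(r)$. The vector $r-r(i)\xx_i=w+r(j)\xx_j$ lies on the segment with endpoints
\[
w\pm\norm r_\infty\sgn(r(j))\,\xx_j .
\]
By Property (A), both endpoints have the same norm as $w+r(i)\xx_i=r-r(j)\xx_j$. Hence $\norm{r-r(i)\xx_i}\le\norm{r-r(j)\xx_j}$. By strict convexity, equality holds if and only if $j\in E_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (ii) and (iii) are equivalent by Theorem~\ref{thm:dual}. They imply (i) by Theorem~\ref{thm:AW} and Proposition~\ref{prop:Sbidem}. If (i) holds, we pass to an equivalent lattice norm and then to a norm in $\mathcal C$, which gives (iii).

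A superreflexive Banach lattice is $p_0$-convex and $q_0$-concave for some $1<p_0\le2\le q_0<\infty$ (see \cite[Section 1.f]{LT}). So Proposition~\ref{prop:uc} provides a uniformly convex and uniformly smooth norm in $\mathcal C$. Its dual norm has the same properties, and Proposition~\ref{prop:alg} applies to both.
\end{proof}

The normalized Haar system of $L_p$, $1<p<\infty$, is greedy (see \cite[Chapter 1]{Tem}). By the square function estimate, its lattice structure is $\min\{p,2\}$-convex and $\max\{p,2\}$-concave. So Proposition~\ref{prop:uc} gives the power types announced in the introduction. Our method does not reach the endpoints.

\begin{question}
Can the Haar system of $L_p$ and its dual be made $1$-greedy by a norm whose moduli of convexity and smoothness have exactly the power types of the usual norm?
\end{question}

\section{Enlarged greedy sums in the conditional case}\label{s:cond}\noindent
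The equivalence of (i) and (ii) in Theorem~\ref{thm:cond} follows from Proposition~\ref{prop:Sbidem} and Section~\ref{s:build}. It is obvious that (iii) implies (iv). The next two propositions complete the proof.

\begin{proposition}
Let $\BB$ be as in Section~\ref{s:build} and let $\lambda>1$. If $(L-1)(\lambda-1)\ge1$, then $\norm\cdot_L$ satisfies \eqref{eq:enl}.
\end{proposition}

\begin{proof}
Let $G$ be a greedy set of $f$ with $\abs G\ge\lambda m$, and let $g$ belong to the span of $(\xx_j)_{j\in A}$, where $\abs A=m$. We must show that $\norm{f-S_G(f)}_L\le\norm{f-g}_L$. If some coefficient of $f$ in $G$ vanishes, then $f=S_G(f)$ by totality. So we may assume that $\min_{j\in G}\abs{f(j)}=1$.

Put $w=f-S_{A\cup G}(f)$ and $H=G\setminus A$. Choose $H_0\subset H$ with $\abs{H_0}=\abs{A\setminus G}$. Then $\abs{H\setminus H_0}=\abs G-m\ge(\lambda-1)m$. The vector $f-S_G(f)$ is a convex combination of vectors $w+\Ind_{\varepsilon,A\setminus G}$, so Property (A) gives
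\[
\norm{f-S_G(f)}_L\le\norm{w+\Ind_{H_0}}_L .
\]
By \eqref{eq:restrict}, it suffices to bound $\Phi(\omega;w+\Ind_{H_0})$ for $\omega=(f^*,t,B,D)\in\Omega_L$ with $H_0\subset B$. We add the vectors $\xx_i$, $i\in H\setminus H_0$, one at a time, applying Lemma~\ref{lem:enlarge} at each step. This produces $\omega_1=(f^*,t_1,B_1,D_1)\in\Omega_L$ with $H\subset B_1$ such that
\[
\Phi(\omega_1;w+\Ind_H)\ge\Phi(\omega;w+\Ind_{H_0}),\qquad \kappa(\omega_1)\ge(L-1)(\lambda-1)m\ge m .
\]
Because of the last inequality, $\omega_2=(f^*,t_1,B_1,D_1\cup A)$ belongs to $\Omega_L$. Now $f-g=w+S_H(f)+(S_A(f)-g)$, and the coefficients of $f$ in $H$ have modulus at least one. Therefore
\[
\norm{f-g}_L\ge\Phi(\omega_2;f-g)\ge\Phi(\omega_2;w+\Ind_H)=\Phi(\omega_1;w+\Ind_H).\qedhere
\]
\end{proof}

\begin{proposition}
If $\BB$ satisfies \eqref{eq:enl} for some $\lambda>1$, then it is quasi-greedy and bidemocratic.
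\end{proposition}

\begin{proof}
Let $k=\lceil\lambda\rceil$. Since $\sigma_1(f)\le\norm f$, and projections onto fewer than $k$ coordinates are uniformly bounded, $\BB$ is quasi-greedy with some constant $K$.

Let $a_n(f)$ denote the $n$th largest modulus of the coefficients of $f$. We first show that there is $C_1\ge1$ with
\begin{equation}\label{eq:weak}
a_n(f)\varphi(n)\le C_1\norm f,\qquad f\in\XX,\ n\in\NN .
\end{equation}
By \eqref{eq:beta} we may assume that $n\ge k$. Let $G$ be a greedy set of $f$ with $\abs G=n$, and let $A$ be disjoint from $G$ with $1\le\abs A\le n/k$. Then $G$ is a greedy set of both vectors
\[
f_\pm=f-S_A(f)\pm a_n(f)\Ind_{\delta,A},
\]
and $\sigma_{\abs A}(f_\pm)\le\norm f$. By \eqref{eq:enl} and the triangle inequality, $a_n(f)\norm{\Ind_{\delta,A}}\le\norm f$. Splitting into at most $2k$ pieces, we get
\[
a_n(f)\norm{\Ind_{\delta,A}}\le2k\norm f,\qquad A\cap G=\emptyset,\ \abs A\le n .
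\]
Given any $A$ with $\abs A\le n$, choose $A'$ of cardinality $n$ disjoint from $A\cup G$. The last inequality, applied to the pairs $(\Ind_{A'},A)$ and $(f,A')$, gives $a_n(f)\norm{\Ind_{\delta,A}}\le4k^2\norm f$. This proves \eqref{eq:weak}.

Put $\Delta_n=\varphi(n)\varphi^*(n)/n$, and note that $\varphi^*(n)=\sup_{\norm f\le1}\sum_{j=1}^na_j(f)$. Fix an integer $M\ge6C_1$. Let $n\ge k$ and $N=Mn$. We distinguish two cases.

Suppose that $\varphi(N)\le3C_1\varphi(n)$. By \eqref{eq:weak}, $\varphi^*(N)\le\varphi^*(n)+C_1N/\varphi(n)$. Hence
\begin{equation}\label{eq:case1}
\Delta_N\le\tfrac12\Delta_n+3C_1^2 .
\end{equation}

Suppose now that $\varphi(N)>3C_1\varphi(n)$. Let $\norm f\le1$, let $G$ be a greedy set of $f$ with $\abs G=n$, and put $\varepsilon_j=\sgn(f(j))$. Choose sets $E_0\subset E_1\subset\dots\subset E_N$ disjoint from $G$ with $\abs{E_l}=l$. Let $f_l^*$ norm $\Ind_{E_l}+\Ind_{\varepsilon,G}$, and set
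\[
f^*=\frac1N\sum_{l=0}^{N-1}f_l^* .
\]
Let $H\subset G$ with $\abs H=k$. Applying \eqref{eq:enl} with $m=1$ to the vector $\Ind_{E_{l+1}}+\Ind_{\varepsilon,G}$ and its greedy set $H$ gives
\[
\norm{\Ind_{E_{l+1}}+\Ind_{\varepsilon,G\setminus H}}\le\norm{\Ind_{E_l}+\Ind_{\varepsilon,G}} .
\]
Consequently,
\begin{align*}
\Re f_l^*(\Ind_{\varepsilon,H})
&\ge\norm{\Ind_{E_l}+\Ind_{\varepsilon,G}}-\norm{\Ind_{E_l}+\Ind_{\varepsilon,G\setminus H}}\\
&\ge\norm{\Ind_{E_{l+1}}+\Ind_{\varepsilon,G\setminus H}}-\norm{\Ind_{E_l}+\Ind_{\varepsilon,G\setminus H}} .
\end{align*}
The sum over $l$ telescopes. Since $\norm{\Ind_{E_N}}\ge\varphi(N)/C_1$ by \eqref{eq:weak}, we obtain
\[
\Re f^*(\Ind_{\varepsilon,H})\ge\frac{\norm{\Ind_{E_N}}-2\varphi(n)}N\ge kc,\qquad\text{where } c=\frac{\varphi(N)}{3kC_1N}\le\beta .
\]
The functional $f^*$ does not depend on $H$. So $\Re f^*(\varepsilon_j\xx_j)\ge c$ for all $j\in G$, with at most $k-1$ exceptions. It follows that
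\[
c\sum_{j\in G}\abs{f(j)}\le\Re f^*(S_G(f))+2k\beta^2\le C_2:=1+K+2k\beta^2 .
\]
Thus $c\,\varphi^*(n)\le C_2$. As $\varphi^*(N)\le M\varphi^*(n)$, we conclude that
\begin{equation}\label{eq:case2}
\Delta_N\le3kMC_1C_2 .
\end{equation}

By \eqref{eq:case1} and \eqref{eq:case2}, the sequence $(\Delta_{kM^l})_{l\ge0}$ is bounded. Since $\varphi$ and $\varphi^*$ are nondecreasing, $(\Delta_n)_{n=1}^\infty$ is bounded too.
\end{proof}

We end with an example on each side of Theorem~\ref{thm:cond}.

\begin{corollary}
For every $\lambda>1$, the space $\ell_2$ has a conditional basis that satisfies \eqref{eq:enl} under an equivalent norm. In contrast, the normalized Haar system of the dyadic Hardy space $H_1$ satisfies neither \eqref{eq:enl} nor Property (S) under any equivalent norm, however large $\lambda$ is.
\end{corollary}

\begin{proof}
The space $\ell_2$ has a conditional quasi-greedy basis \cite{Woj}, and such a basis is bidemocratic \cite{DKKT}. The Haar system of $H_1$ has $\varphi(n)\approx n$. If it were bidemocratic it would be equivalent to the unit vector basis of $\ell_1$, which it is not.
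\end{proof}

\end{document}
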